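\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fr}{Fr\'echet }
\newcommand{\dfr}{d_{\mathrm{F}}}
\newcommand{\ddfr}{d_{\mathrm{dF}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SETH}{\ensuremath{\mathsf{SETH}}}
\newcommand{\CNFSETH}{\ensuremath{\mathsf{SETH'}}}
\newcommand{\CNFSAT}{\ensuremath{\mathsf{CNF\text{-}SAT}}}

\title{A shorter walk with the dog: a simple proof of the\\ quadratic lower bound for the \Fr distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bringmann proved in 2014 that neither the continuous nor the discrete \Fr distance of two planar curves with $n$ vertices can be computed in time $\Oh(n^{2-\delta})$, for any $\delta>0$, unless \CNFSAT\ can be solved in time $\Oh^*((2-\delta')^N)$ for some $\delta'>0$. His proof and its successors force a traversal to move through two gadgets in lockstep, which is laborious for continuous traversals.

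We give a proof of about one page that needs no such argument and covers both variants at once. Its geometry consists of two facts: points of a unit-width strip at similar heights are close, and a disk that is tangent to a half-plane meets it in a single point. A small modification also recovers Bringmann's extension to constant approximation factors and imbalanced curves.
\end{abstract}

\section{Introduction}

A dog follows a curve $P$, its owner follows a curve $Q$, and neither may turn back. The shortest leash that lets both reach the end is the (continuous) \Fr distance of $P$ and $Q$. In the \emph{discrete} variant, both jump from vertex to vertex. For curves with at most $n$ vertices, Alt and Godau~\cite{AG95} computed the continuous distance in time $\Oh(n^2\log n)$, and Eiter and Mannila~\cite{EM94} computed the discrete one in time $\Oh(n^2)$. Later work has saved only logarithmic factors; the recent algorithms of Chan and Hair~\cite{CH26} take time roughly $n^2/\log^2 n$. Bringmann~\cite{Bri14} explained this barrier by a reduction from satisfiability.

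\paragraph{Strong Exponential Time Hypothesis}
The hypothesis \SETH~\cite{IP01} concerns formulas of bounded clause width. Bringmann's theorem needs only the following weaker version, in which clauses may be arbitrarily wide. Throughout, $N$ counts variables, $M$ counts clauses, and $\Oh^*$ suppresses factors polynomial in $N$ and $M$.

\paragraph{Hypothesis \CNFSETH:} \emph{For every $\delta>0$, \CNFSAT\ cannot be decided in time $\Oh^*((2-\delta)^N)$.}

\medskip\noindent
The distinction now matters. Refutations of \SETH\ were announced in October 2026 (see~\cite{Chu26} for an account), whereas \CNFSETH\ is reported to remain open~\cite{MIT26}. Our proof is an explicit reduction and does not depend on these developments.

\paragraph{Main result}
We give a new proof of the main theorem of~\cite{Bri14}.

\begin{theorem}[Bringmann]\label{thm:main}
Assume \CNFSETH\ and let $\delta>0$. Then neither the continuous nor the discrete \Fr distance of two curves with at most $n$ vertices in the Euclidean plane can be computed in time $\Oh(n^{2-\delta})$.
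\end{theorem}

\paragraph{Earlier proofs}
The original reduction places the clauses alternately on the left and on the right, according to the parity of their index. Using a list of the close pairs among sixteen points, it shows by induction that a discrete traversal passes two gadgets in lockstep. The continuous case then takes a section of its own, with distance estimates along edges and a second induction.

The shortest treatments we know of concern only the discrete distance. These are the reduction of Bringmann and Mulzer~\cite{BM16}, which also reaches dimension one and approximation factor $1.399$, and the sketch in Bringmann's survey~\cite{Bri21}, which keeps the parity gadgets and refers to~\cite{Bri14} for correctness. Two later reductions cover the continuous distance and prove more. Buchin, Ophelders, and Speckmann~\cite{BOS19} exclude all factors below $3$ on the line. Blank~\cite{Bla26} excludes all factors below $1+\sqrt2$ in the plane, even for imbalanced curves. Both use more kinds of gadgets, and both control continuous traversals by constructing paths through the non-free space. Our proof of Theorem~\ref{thm:main} uses no parity, no induction, no list of distances, and no separate continuous case.

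\paragraph{Extensions}
The basic reduction is aimed at exact algorithms. A change of gadgets also yields Theorem~1.2 of~\cite{Bri14}, with $1.003$ in place of $1.001$. Blank's factor is much larger; we include this result to show that the simpler proof can still produce a constant gap. We do not treat the results of~\cite{Bri14} on $c$-packed curves.

\begin{theorem}\label{thm:approx}
Assume \CNFSETH\ and let $\delta,\eta>0$ and $0<\gamma\le1$. Then neither the continuous nor the discrete \Fr distance of planar curves with $n$ and $m\le n$ vertices can be $1.003$-approximated in time $\Oh((nm)^{1-\delta})$, even if $n^{\gamma-\eta}\le m\le n^{\gamma+\eta}$.
\end{theorem}

\paragraph{Outline of the main result}
An assignment to half of the variables gives a $0/1$-vector that records the clauses it fails to satisfy. We draw this vector as the graph of a function, with a peak for every $1$ on $P$ and a dip for every $1$ on $Q$. A peak is exactly one leash length above the upper boundary of the gadgets of $Q$. Thus, when the dog is on a peak, the owner must be directly below it, which is impossible if the owner's gadget has a dip there. It does not matter how the two move between peaks. The same tangency, turned upside down, forces the dog to cross an entire gadget, and low vertices between the gadgets of $Q$ confine the owner to a single gadget in the meantime.

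Several ingredients come from earlier work. The translation of formulas into vectors is due to Williams~\cite{Wil05}. The layout of our OR-gadget, with the points $s,t,s^*,t^*$ and two waiting positions, is Bringmann's~\cite{Bri14,Bri21}. The survey~\cite{Bri21} also draws vectors as graphs of functions, but it spaces the vertices widely to force lockstep, uses this only for single pairs of vectors, and returns to parity for Theorem~\ref{thm:main}. Gadgets that give each coordinate its own position appear for the Hausdorff distance in~\cite{BN21} as well. What we add is that, by tangency, such gadgets work in a narrow strip, where they fit into the OR-gadget and where continuous traversals cost no extra effort.

\paragraph{Remark: Orthogonal Vectors}
The construction accepts arbitrary lists of $0/1$-vectors. Hence, as in~\cite{Bri14}, Theorem~\ref{thm:main} also holds under the weaker assumption that an orthogonal pair in two lists of $n$ vectors from $\{0,1\}^M$ cannot be detected in time $\Oh(n^{2-\delta}M^{\Oh(1)})$ for any $\delta>0$.

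\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:basic} proves Theorem~\ref{thm:main}. Section~\ref{sec:approx}, which is not needed for the main result, proves Theorem~\ref{thm:approx}.

\section{Preliminaries}\label{sec:prelim}

A curve with vertices $p_1,\dots,p_n$ is the map $P\colon[1,n]\to\R^2$ that satisfies $P(i)=p_i$ and is linear in between. We write $\circ$ for the concatenation of vertex sequences, so that $P=p_1\circ\dots\circ p_n$. The \emph{height} of a point $(x,y)$ is $y$.

\paragraph{Variants of the \Fr distance}
Let $P$ and $Q$ have $n$ and $m$ vertices. A \emph{continuous traversal} is a pair of continuous non-decreasing surjections $\phi\colon[0,1]\to[1,n]$ and $\psi\colon[0,1]\to[1,m]$. At time $\tau$ we say that $P$ \emph{is at} $P(\phi(\tau))$ and $Q$ \emph{is at} $Q(\psi(\tau))$. A \emph{discrete traversal} leads from the two first vertices to the two last vertices, and in each step one or both curves advance by one vertex. The \emph{width} of a traversal is the largest Euclidean distance between simultaneous positions. The minimum width is $\dfr(P,Q)$ for continuous traversals\footnote{As is well known, the minimum exists. Reparametrize each traversal so that $\phi+\psi$ grows at constant speed. Then $\phi$ and $\psi$ are $(n+m)$-Lipschitz, and the Arzel\`a--Ascoli theorem applies.} and $\ddfr(P,Q)$ for discrete ones. Interpolating the steps of a discrete traversal linearly does not increase its width, by convexity of the norm. Therefore $\dfr(P,Q)\le\ddfr(P,Q)$.

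\paragraph{Satisfiability}
Let $\varphi$ be a formula with clauses $C_1,\dots,C_M$, where $M\ge1$, and split its $N$ variables into two groups. To each assignment of the first group we associate the vector $a\in\{0,1\}^M$ with $a_i=0$ if the assignment makes some literal of $C_i$ true, and $a_i=1$ otherwise. Let $A$ be the list of these vectors, with repetitions, and let $B$ be the corresponding list for the second group. Two partial assignments with vectors $a,b$ together satisfy $\varphi$ exactly if $a$ and $b$ are \emph{orthogonal}, i.e., if $a_i=1$ implies $b_i=0$ for all $i$. So $\varphi$ is satisfiable if and only if $A\times B$ contains an orthogonal pair.

\section{General curves}

\subsection{The basic reduction}\label{sec:basic}

All curves lie in the strip $[0,1]\times\R$, and the leash has length $3$. For points $p,q$ of the strip, Pythagoras' theorem gives the following.
\begin{enumerate}
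\item[(S)] \emph{Slack.} If the heights of $p$ and $q$ differ by at most $2$, then $\|p-q\|\le3$.
\item[(T)] \emph{Tangency.} If $p$ is at least $3$ higher than $q$ and $\|p-q\|\le3$, then $p=q+(0,3)$.
\end{enumerate}

\paragraph{Assignment gadgets}
For $a\in A$ and $b\in B$ let
\[
P_a:=\bigcirc_{i=1}^{M}\big(\tfrac iM,\;2+a_i\big),\qquad
Q_b:=\bigcirc_{i=1}^{M}\big(\tfrac iM,\;-b_i\big).
\]

\paragraph{Construction of the curves}
With the control points
\[
s:=(0,0),\quad t:=(1,0),\quad s^*:=(0,-3),\quad t^*:=(1,-3),\quad z:=(0,-2),\quad o:=(0,1)
\]
we define (see Figure~\ref{fig:curves})
\[
P:=\bigcirc_{a\in A}\big(s\circ P_a\circ t\big),\qquad
Q:=o\circ s^*\circ z\circ\Big(\bigcirc_{b\in B}\big(Q_b\circ z\big)\Big)\circ t^*\circ o.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=5cm,y=0.7cm]
  \foreach \y in {-3,...,3}{
    \draw[gray!25] (0,\y) -- (1,\y);
    \node[gray,left] at (-0.15,\y) {\footnotesize $\y$};
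  }
  \draw[thick] (0,0) -- (0.25,3) -- (0.5,2) -- (0.75,3) -- (1,2) -- (1,0);
  \draw[thick,dashed] (0,-3) -- (0,-2) -- (0.25,0) -- (0.5,-1) -- (0.75,0)
        -- (1,-1) -- (0,-2) -- (1,-3);
  \draw[dotted,thick] (0.25,3) -- (0.25,0) (0.75,3) -- (0.75,0);
  \foreach \x/\y in {0/0,0.25/3,0.5/2,0.75/3,1/2,1/0,0/1,0/-3,0/-2,0.25/0,0.5/-1,0.75/0,1/-1,1/-3}
    \fill (\x,\y) circle (1.6pt);
  \node[left] at (0,0) {$s$};     \node[right] at (1,0) {$t$};
  \node[left] at (0,-3) {$s^*$};  \node[right] at (1,-3) {$t^*$};
  \node[left] at (0,-2) {$z$};    \node[left] at (0,1) {$o$};
  \node[right] at (1,2.4) {$P_a$}; \node[right] at (1,-1) {$Q_b$};
\end{tikzpicture}
\caption{$P$ (solid) and $Q$ (dashed, without the two edges at $o$) for the single pair $a=1010$, $b=0101$. The strip is stretched horizontally. Each peak of $P_a$ forces $Q$ to the point directly below it at height $0$.}
\label{fig:curves}
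\end{figure}

\paragraph{Correctness}
Since $\dfr\le\ddfr$, two lemmas settle both variants.

\begin{lemma}\label{lem:sound}
If $\dfr(P,Q)\le3$, then $A\times B$ contains an orthogonal pair.
\end{lemma}
\begin{proof}
Fix a continuous traversal of width at most $3$. All of $P$ has height at least $0$. So by~(T), $P$ is at $(0,0)$ when $Q$ is at $s^*$, and $P$ is at $(1,0)$ when $Q$ later is at $t^*$. The curve $P$ visits these two points only at copies of its vertices $s$ and $t$. Hence, while $Q$ goes from $s^*$ to $t^*$, some gadget $P_a$ is traversed completely.

While $P$ is in this gadget, its height is at least $2$, so the height of $Q$ is at least $-1$. Thus $Q$ avoids all copies of $z$ and the edges $s^*\circ z$ and $z\circ t^*$, and therefore stays in a single subcurve $z\circ Q_b\circ z$.

Let $a_i=1$. Then $P_a$ visits $(i/M,3)$. As $z\circ Q_b\circ z$ has height at most $0$, by~(T) this subcurve contains the point $(i/M,0)$. Its points outside $Q_b$ have negative height, and the only point of $Q_b$ with $x$-coordinate $i/M$ is $(i/M,-b_i)$. Hence $b_i=0$, which shows that $a$ and $b$ are orthogonal.
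\end{proof}

\begin{lemma}\label{lem:complete}
If $A\times B$ contains an orthogonal pair $(a,b)$, then $\ddfr(P,Q)\le3$.
\end{lemma}
\begin{proof}
By~(S), the point $o$ is within distance $3$ of every vertex of $P$, and both $s$ and $t$ are within distance $3$ of every vertex of $Q$ other than $s^*,t^*$. Moreover, $\|s-s^*\|=\|t-t^*\|=3$. So the following discrete traversal has width at most $3$.
\begin{enumerate}\itemsep0pt
\item $Q$ waits at $o$ while $P$ advances to the copy of $s$ in front of $P_a$.
\item $P$ waits at $s$ while $Q$ advances, through $s^*$, to the copy of $z$ in front of $Q_b$.
\item Both step simultaneously through $P_a\circ t$ and $Q_b\circ z$. The $i$-th vertices of the two gadgets are at distance $2+a_i+b_i\le3$.
\item $P$ waits at $t$ while $Q$ advances, through $t^*$, to its last vertex $o$.
\item $Q$ waits at $o$ while $P$ advances to its end.\qedhere
\end{enumerate}
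\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}}
Given $\varphi$, split its variables into groups of sizes $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$. The curves $P,Q$ then have at most $n=\Oh(M2^{N/2})$ vertices and can be built in time $\Oh^*(2^{N/2})$. (Scaling by $M$ makes all coordinates integers with $\Oh(\log M)$ bits.) By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, we have $\dfr(P,Q)\le\ddfr(P,Q)\le3$ if $\varphi$ is satisfiable, and $3<\dfr(P,Q)\le\ddfr(P,Q)$ otherwise. An $\Oh(n^{2-\delta})$ algorithm for either distance, where we may assume $\delta\le1$, would thus decide \CNFSAT\ in time $\Oh^*(2^{(1-\delta/2)N})$. This refutes \CNFSETH.\qed

\subsection{Approximation and imbalanced numbers of vertices}\label{sec:approx}

To obtain a constant gap, we test all clauses at $x=\frac12$ and separate them by further forced stops. Let $P',Q'$ arise from $P,Q$ by replacing the gadgets with
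\[
P'_a:=\bigcirc_{i=1}^M\big((0,3)\circ(\tfrac12,2+a_i)\circ(1,3)\big),\qquad
Q'_b:=\bigcirc_{i=1}^M\big((0,0)\circ(\tfrac12,-b_i)\circ(1,0)\big).
\]
The proof of Lemma~\ref{lem:complete} still applies, because the gadgets have the same ranges of heights as before and the new pairs of vertices in step~3 are at distance $3$. Since $3^2+(\frac14)^2>3.01^2$, tangency has the following robust form.
\begin{enumerate}
\item[(T$'$)] If $p$ is at least $3$ higher than $q$ and $\|p-q\|\le3.01$, then their heights differ by at most $3.01$ and their $x$-coordinates by less than $\frac14$.
\end{enumerate}

\begin{lemma}\label{lem:robust}
If $\dfr(P',Q')\le3.01$, then $A\times B$ contains an orthogonal pair.
\end{lemma}
\begin{proof}
Fix a continuous traversal of width at most $3.01$. By~(T$'$), when $Q'$ is at $s^*$ and at $t^*$, the curve $P'$ is outside all gadgets, with $x<\frac14$ and $x>\frac34$, respectively. Outside the gadgets, $P'$ moves only vertically or to the left. So some gadget $P'_a$ is traversed completely in between. Meanwhile $Q'$ has height at least $-1.01$, and as before it stays in one subcurve $z\circ Q'_b\circ z$.

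Call a position on this subcurve \emph{left} if it has height at least $-0.01$ and $x<\frac14$, and \emph{right} if it has height at least $-0.01$ and $x>\frac34$. These positions form $2M$ disjoint intervals $L_1,R_1,\dots,L_M,R_M$, in this order, where $L_i$ is left and surrounds the $i$-th copy of $(0,0)$, and $R_i$ is right and surrounds the $i$-th copy of $(1,0)$. By~(T$'$), the $2M$ vertices $(0,3),(1,3),\dots,(0,3),(1,3)$ of $P'_a$ put $Q'$ alternately at left and right positions. They therefore use all $2M$ intervals in order.

Let $a_i=1$. Between the $i$-th copies of $(0,3)$ and $(1,3)$, the gadget $P'_a$ visits $(\frac12,3)$. By~(T$'$), $Q'$ then has height at least $-0.01$ and $\frac14<x<\frac34$. This position lies between $L_i$ and $R_i$, hence on $(0,0)\circ(\frac12,-b_i)\circ(1,0)$. If $b_i=1$, all points of this piece with $\frac14<x<\frac34$ have height below $-\frac12$. So $b_i=0$.
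\end{proof}

\paragraph{Proof of Theorem~\ref{thm:approx}}
We may assume $M\le2^{\eta N/4}$, as otherwise exhaustive search takes polynomial time. Put $\ell:=\lceil N/(1+\gamma)\rceil\ge N/2$ variables into the first group. Then $P'$ and $Q'$ have
\[
n=(3M+2)\,2^{\ell}\qquad\text{and}\qquad m=(3M+1)\,2^{N-\ell}+5=\Theta(M^{1-\gamma}n^\gamma)
\]
vertices. As $M\le n^{\eta/2}$, for large $N$ we have $m\le n$ and $n^{\gamma-\eta}\le m\le n^{\gamma+\eta}$. Both distances are at most $3$ if $\varphi$ is satisfiable, and by Lemma~\ref{lem:robust} both exceed $3.01>1.003\cdot3$ otherwise. Since $nm=\Oh(M^22^N)$, a $1.003$-approximation in time $\Oh((nm)^{1-\delta})$ would decide \CNFSAT\ in time $\Oh^*(2^{N/(1+\gamma)}+2^{(1-\delta)N})$, refuting \CNFSETH.\qed

\section{Conclusion}

The quadratic lower bound for the continuous and the discrete \Fr distance follows from one pair of curves and three applications of the same tangency. The stronger results of~\cite{BOS19,Bla26} still need longer arguments, which suggests two questions.
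\begin{enumerate}
\item Is there a comparably short proof for the continuous \Fr distance on the line? Our construction cannot carry over directly: it works for imbalanced curves, and on the line these admit an $\Oh(n\log n+m^2\log^2n)$ algorithm~\cite{BD24}.
\item Is there a comparably short proof that excludes all approximation factors below $3$?
\end{enumerate}

\end{document}
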